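\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\im}{Im}

\title{Same-Phase Stability Beyond Claw-Free Graphs:\\ Optimal Root Bounds for Every Excluded Star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leake and Ryder showed that a graph is claw-free if and only if all of its weighted independence polynomials are real-rooted. We extend this characterization from the claw to every larger star. A graph has no induced $K_{1,r+1}$ if and only if, for all weights, its roots avoid an explicit region scaled by the root closest to zero. The region is optimal in every direction, and we also classify all multivariate zero-free regions of this kind. As a consequence, $K_{1,r+1}$-free graphs of maximum degree $\Delta\ge r\ge3$ have no roots near the interval $\big[0,\frac{r(r-1)^{r-1}}{\Delta(r-2)^r}\big)$. This is sharp whenever $r$ divides $\Delta$, and the case $r=\Delta$ is the Peters--Regts theorem.
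\end{abstract}

\section{Introduction}

The multivariate independence polynomial of a finite simple graph $G=(V,E)$ is
\[
I(G)(\bx):=\sum_{\substack{S\subseteq V\\ S\text{ independent}}}\ \prod_{v\in S}x_v .
\]
Each nonzero vector $\bt$ of nonnegative vertex weights gives a univariate polynomial $I(G)(\bt z)$. One of its roots of least modulus is real and negative, and we call this root $\lambda_1$.

Heilmann and Lieb \cite{HL} proved that $I(G)(\bt z)$ is real-rooted when $G$ is a line graph. Chudnovsky and Seymour \cite{CS} extended this to claw-free graphs with unit weights, and Engstr\"om \cite{Eng} to arbitrary weights. Leake and Ryder \cite{LR} named the weighted property \emph{same-phase stability}, gave a short inductive proof of it, and showed that it characterizes claw-free graphs. They also showed that a connected graph has a real stable independence polynomial exactly when it has no induced $K_{1,2}$. Thus the location of the zeros detects the stars $K_{1,2}$ and $K_{1,3}$. What does excluding a larger star say about the zeros?

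For general graphs, Shearer \cite{Sh} and Scott and Sokal \cite{SS} determined the zero-free polydiscs around the origin. Beyond these, most results are in terms of the maximum degree $\Delta$. Peters and Regts \cite{PR} proved Sokal's conjecture that there are no roots near $\big[0,\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}}\big)$, and further regions appear in \cite{BC,BCSV,BBP}. Jerrum and Patel \cite{JP} showed that excluding a subdivided claw keeps the roots of bounded degree graphs away from the whole positive axis, and that this fails for larger stars. So the answer for larger stars has to involve a scale. We take the scale to be $|\lambda_1|$, and with this choice the problem can be solved exactly. The answer is the following function.

\begin{definition}\label{def:rho}
Fix an integer $r\ge2$. Given angles $\alpha,\beta,\varphi$, put
\[
\tau:=\max\Big\{0,\frac{(r-1)\beta-\alpha+\varphi}{r}\Big\},\qquad
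\tau':=\max\Big\{0,\frac{(r-1)\alpha-\beta-\varphi}{r}\Big\}.
\]
For $0<\varphi<\pi$, let $\rho_r(\varphi)$ be the supremum of all $\rho$ for which there exist $\alpha,\beta>0$ with $\varphi\le\alpha+\beta\le\pi$ and
\begin{equation}\label{eq:two}
\rho\sin^r\tau\le\sin\alpha\,\sin^{r-1}\beta,\qquad
\rho\sin^r\tau'\le\sin\beta\,\sin^{r-1}\alpha .
\end{equation}
\end{definition}

Our main result, Theorem \ref{thm:main}, says that \emph{$G$ has no induced $K_{1,r+1}$ if and only if, for all weights $\bt$, every nonreal root $\lambda$ of $I(G)(\bt z)$ satisfies}
\[
|\lambda|\ \ge\ \rho_r(|\arg\lambda|)\cdot|\lambda_1| .
\]
We have $\rho_2\equiv\infty$, so the case $r=2$ is the theorem of Leake and Ryder. For $r\ge3$ we have
\begin{equation}\label{eq:sandwich}
\left(\frac{\cos(\varphi/r)}{\cos(\pi/r)}\right)^r\ \le\ \rho_r(\varphi)\ \le\ c_r:=\left(\frac r{r-2}\right)^r .
\end{equation}
The root bound cannot be improved at any angle: every nonreal value of $\lambda/|\lambda_1|$ that satisfies it strictly does occur (Theorem \ref{thm:sharp}).

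We derive this from a multivariate theorem which applies to every graph. In it, each variable ranges over a region that depends on the largest induced star centered at its vertex (Theorem \ref{thm:stable}). For $K_{1,r+1}$-free graphs these regions give a complete classification (Theorem \ref{thm:classify}). Near the positive axis they show that the roots stay away from $[0,c_r|\lambda_1|)$. The constants $c_r$ decrease from $27$ to $e^2$, so the roots of an arbitrary weighted graph stay away from $[0,e^2|\lambda_1|)$. All of these constants are optimal. For $K_{1,r+1}$-free graphs of maximum degree at most $\Delta$, where $3\le r\le\Delta$, we obtain a zero-free neighborhood of $[0,\lambda_c(r,\Delta))$ with
\[
\lambda_c(r,\Delta):=\frac r\Delta\cdot\frac{(r-1)^{r-1}}{(r-2)^r}.
\]
For example, excluding $K_{1,4}$ raises the Peters--Regts threshold from about $e/\Delta$ to $12/\Delta$.

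The proof follows the plan of Leake and Ryder, which is to eliminate triangles and then treat triangle-free graphs directly. Their step relies on compatibility of real-rooted polynomials, which is unavailable once claws are present. We instead compare the value of $I(G)$ at a complex point with its value at a negative real point. The quotient depends linearly on suitably reparametrized weights of a clique, and so Carath\'eodory's theorem in the plane eliminates triangles. What remains is a graph of maximum degree at most $r$. There we use the standard recursion for ratios \cite{Sh,SS,Weitz} together with an invariant sector. Invariant sectors and half-planes for such recursions were used earlier, for instance in \cite{BC,JP}.

\section{Relative Stability}

This section introduces the notion of stability that we use and reduces it to triangle-free graphs.

\subsection{Notation}

We write $\R_+$ for the nonnegative reals, $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and $G[U]$ for an induced subgraph. For a set $S$ of vertices, $N[S]$ is the union of their closed neighborhoods. Let $\st(v)$ be the largest number of pairwise nonadjacent neighbors of $v$. Then $G$ is \emph{$K_{1,r+1}$-free}, meaning that it has no induced $K_{1,r+1}$, iff $\st(v)\le r$ for all $v$. For $\bt\in\R_+^V$ and $\bz\in\C^V$, the coordinatewise product is denoted $\bt\bz$. Vectors indexed by $V$ are restricted to subgraphs without comment.

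\subsection{The Shearer Region}

We need the following theorem of Scott and Sokal, which builds on \cite{Sh}.

\begin{proposition}[\cite{SS}, Theorem 2.10]\label{prop:SS}
For $\bt\in\R_+^V$, the following are equivalent.
\begin{enumerate}[(i)]
\item $I(G[U])(-\bt)>0$ for all $U\subseteq V$.
\item There is a path from $0$ to $\bt$ in $\R_+^V$ along which $\mathbf{s}\mapsto I(G)(-\mathbf{s})$ is positive.
\item $I(G)(\bx)\ne0$ whenever $|x_v|\le t_v$ for all $v$.
\end{enumerate}
\end{proposition}

The set $\Sh(G)$ of such $\bt$ is the \emph{Shearer region}. It is preserved by decreasing coordinates and by restriction to induced subgraphs. For $\bt\neq0$, comparing (ii) and (iii) along the ray through $\bt$ shows that $I(G)(\bt z)$ has a negative root $\lambda_1$ of least modulus, and that for $s\ge0$,
\begin{equation}\label{eq:ray}
s\bt\in\Sh(G)\iff s<|\lambda_1| .
\end{equation}

\begin{definition}
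Let $\Omega\subseteq\C$. A graph $G$ is \emph{$\Omega$-stable} if $I(G)(\bt\bz)\ne0$ for all $\bt\in\Sh(G)$ and all $\bz\in\Omega^V$.
\end{definition}

Every graph is $\Omega$-stable when $\Omega$ is the closed unit disc. Same-phase stability of $I(G)$ says that $G$ is $\{\zeta\}$-stable for every nonreal $\zeta$. Adjoining $0$ to $\Omega$ does not change the notion, since weights can be lowered to zero.

\subsection{Splitting at a Clique}

Given $\bt\in\Sh(G)$ and $\bz\in\C^V$, define for $U\subseteq V$
\[
Z(U):=I(G[U])(-\bt)>0,\qquad q(U):=\frac{I(G[U])(\bt\bz)}{Z(U)} .
\]

\begin{lemma}\label{lem:clique}
Let $K$ be a clique of $G$, and put $a_u:=t_uZ(V\setminus N[u])/Z(V)\ge0$ for $u\in K$. Then
\begin{equation}\label{eq:split}
q(V)=q(V\setminus K)+\sum_{u\in K}a_u\Big(q(V\setminus K)+\zeta_u\,q(V\setminus N[u])\Big).
\end{equation}
Moreover, every vector in $\Sh(G[V\setminus K])$ extends to a vector in $\Sh(G)$ for which $(a_u)_{u\in K}$ is any prescribed element of $\R_+^K$.
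\end{lemma}

\begin{proof}
An independent set contains at most one vertex of $K$. Therefore
\begin{align*}
Z(V)&=Z(V\setminus K)-\sum_{u\in K}t_uZ(V\setminus N[u]),\\
Z(V)\,q(V)&=Z(V\setminus K)\,q(V\setminus K)+\sum_{u\in K}t_u\zeta_uZ(V\setminus N[u])\,q(V\setminus N[u]).
\end{align*}
The first line gives $Z(V\setminus K)/Z(V)=1+\sum_ua_u$. Dividing the second line by $Z(V)$ now gives \eqref{eq:split}.

Given the weights outside $K$ and numbers $a_u\ge0$, set
\[
t_u:=\frac{a_u}{1+\sum_{w\in K}a_w}\cdot\frac{Z(V\setminus K)}{Z(V\setminus N[u])}\qquad(u\in K).
\]
Then $I(G)(-\bt)=Z(V\setminus K)/(1+\sum_wa_w)>0$, and the coefficients are the prescribed ones. To check Proposition \ref{prop:SS}(ii), first raise the weights outside $K$ linearly from zero, and then raise those in $K$. The polynomial is positive on the first segment by assumption. On the second it is affine and positive at both ends.
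\end{proof}

The values of $q$ on the right of \eqref{eq:split} do not involve the weights on $K$. Since $\C$ has real dimension two, two vertices of $K$ therefore suffice to produce a zero.

\begin{theorem}\label{thm:triangle}
Let $G$ be any graph and $\bz\in\C^V$. If $I(G)(\bt\bz)=0$ for some $\bt\in\Sh(G)$, then $I(H)(\bt'\bz)=0$ for some triangle-free induced subgraph $H$ and some $\bt'\in\Sh(H)$.
\end{theorem}

\begin{proof}
We induct on $|V|$. If $G$ is triangle-free there is nothing to prove, so let $K$ be a triangle. Since $q(V)=0$, equation \eqref{eq:split} writes $-q(V\setminus K)$ as a nonnegative combination of three complex numbers. By Carath\'eodory's theorem for cones in $\R^2$, it is a nonnegative combination of two of them. Use Lemma \ref{lem:clique} to change the weights on $K$ so that the $a_u$ are the new coefficients. The new weight vector lies in $\Sh(G)$, still gives $q(V)=0$, and vanishes at some $u\in K$. Delete $u$ and apply the inductive hypothesis.
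\end{proof}

\section{Induced Stars and Stability}

\subsection{Sectors}

\begin{definition}
A \emph{sector} is a set $\Sigma\subseteq\C$ that is closed under nonnegative linear combinations, contains $1$, and does not contain $-1$. It need not be topologically closed. For $r\ge1$, let
\[
\Omega_r(\Sigma):=\Big\{\zeta\in\C\ :\ 1+\frac{\zeta}{z_1\cdots z_{r-1}}\in\Sigma\ \text{ for all }z_1,\dots,z_{r-1}\in1+\Sigma\Big\}.
\]
\end{definition}

Note that $0\notin1+\Sigma$, so the quotient is defined. Also $1\in1+\Sigma$, so the condition extends to products of fewer than $r-1$ factors.

\subsection{The Stability Theorem}

\begin{theorem}\label{thm:stable}
Let $G$ be any graph, let $\Sigma$ be a sector, and let $r_v\ge\max\{1,\st(v)\}$ be integers. If $\bt\in\Sh(G)$ and $\zeta_v\in\Omega_{r_v}(\Sigma)$ for all $v$, then $I(G)(\bt\bz)\ne0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:triangle} we may assume that $G$ is triangle-free. Then each vertex $v$ has degree at most $r_v$. We prove two statements by induction on $|U|$.
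\begin{enumerate}[(a)]
\item $q(U)\ne0$.
\item If $v\in U$ has fewer than $r_v$ neighbors in $U$, then $q(U)/q(U\setminus\{v\})\in1+\Sigma$.
\end{enumerate}
We have $q(\emptyset)=1$. Let $v\in U$, and let $u_1,\dots,u_m$ be its neighbors in $U$. Put $U_i:=U\setminus\{v,u_1,\dots,u_{i-1}\}$ and $z_i:=q(U_i)/q(U_{i+1})$. The neighbor $v$ of $u_i$ is missing from $U_i$, so $z_i\in1+\Sigma$ by induction. Equation \eqref{eq:split} for the clique $\{v\}$ of $G[U]$ gives
\[
\frac{q(U)}{q(U\setminus\{v\})}=1+a\Big(1+\frac{\zeta_v}{z_1\cdots z_m}\Big)\qquad\text{with }a\ge0 .
\]
If $m<r_v$, this lies in $1+\Sigma$ and in particular is nonzero. If $m=r_v$, its product with $z_m$ equals
\[
1+(1+a)(z_m-1)+a\Big(1+\frac{\zeta_v}{z_1\cdots z_{m-1}}\Big),
\]
which lies in $1+\Sigma$. So $q(U)\ne0$ in this case as well.
\end{proof}

\subsection{The Converse}

Next we show that sectors account for every region that is valid for all $K_{1,r+1}$-free graphs. The proof uses a version of the simplicial cliques of \cite{CS}, which are the case $r=2$.

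\begin{theorem}\label{thm:classify}
Let $r\ge1$ and $\Omega\subseteq\C$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every $K_{1,r+1}$-free graph is $\Omega$-stable.
\item $\Omega\subseteq\Omega_r(\Sigma)$ for some sector $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$ This is Theorem \ref{thm:stable}.

$(i)\Rightarrow(ii)$ We may assume $0\in\Omega$. An \emph{instance} consists of a $K_{1,r+1}$-free graph $G$, vectors $\bt\in\Sh(G)$ and $\bz\in\Omega^V$, and a clique $K$ such that each $u\in K$ has at most $r-1$ pairwise nonadjacent neighbors outside $K$. By (i), no $q(U)$ vanishes. The \emph{value} of the instance is
\[
\frac{q(V)}{q(V\setminus K)}-1=\sum_{u\in K}a_uy_u,\qquad\text{where } y_u:=1+\zeta_u\frac{q(V\setminus N[u])}{q(V\setminus K)} .
\]
Let $\Sigma$ be the set of all values. It contains $0$, the value of the empty graph, and it does not contain $-1$.

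Given two instances with cliques $K_1$ and $K_2$, take their disjoint union, add all edges between $K_1$ and $K_2$, and let $K:=K_1\cup K_2$. The neighborhood of each $u\in K$ consists of a clique and the old neighbors of $u$ outside $K$, so $\st(u)\le r$. The other neighborhoods are unchanged. Since $q$ is multiplicative over disjoint unions, each $y_u$ is also unchanged. By Lemma \ref{lem:clique}, we can choose the weights on $K$ to give an instance with any coefficients $a_u\ge0$. Hence $\Sigma$ is closed under nonnegative linear combinations.

Now let $\zeta\in\Omega$, and take $r-1$ disjoint instances with values $z_1-1,\dots,z_{r-1}-1$. Add a vertex $v$ adjacent to every vertex of their cliques, and put $\zeta_v:=\zeta$ and $K:=\{v\}$. As before the graph is $K_{1,r+1}$-free, and $\st(v)\le r-1$. Choosing $t_v$ so that $a_v=1$ gives an instance of value $1+\zeta/(z_1\cdots z_{r-1})$. The case $\zeta=0$ shows that $1\in\Sigma$, so $\Sigma$ is a sector. The general case shows that $\Omega\subseteq\Omega_r(\Sigma)$.
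\end{proof}

\section{Root Bounds}

We now compute with the regions $\Omega_r(\Sigma)$. For $\alpha,\beta>0$ with $\alpha+\beta\le\pi$, consider the sector
\[
\Sigma(\alpha,\beta):=\{se^{i\theta}:s\ge0,\ -\beta\le\theta\le\alpha\}
=\{w:\im(e^{-i\alpha}w)\le0\le\im(e^{i\beta}w)\}.
\]
We will repeatedly use the concavity of $\log\sin$: if $r$ angles in $(0,\pi)$ have mean $\gamma$, then the product of their sines is at most $\sin^r\gamma$. The angles $\tau,\tau'$ are always those of Definition \ref{def:rho}.

\subsection{Two Lemmas}

\begin{lemma}\label{lem:inside}
Let $r\ge2$, $\rho\ge0$, $|\varphi|\le\pi$, and let $\alpha,\beta>0$ with $\alpha+\beta\le\pi$. If $\tau,\tau'\le\pi/2$ and \eqref{eq:two} holds, then $\rho e^{i\varphi}\in\Omega_r(\Sigma(\alpha,\beta))$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{r-1}\in1+\Sigma(\alpha,\beta)$. Their arguments $\theta_k$ lie in $(-\beta,\alpha)$, and
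\begin{equation}\label{eq:mod}
|z_k|\sin(\beta+\theta_k)\ge\sin\beta,\qquad |z_k|\sin(\alpha-\theta_k)\ge\sin\alpha .
\end{equation}
Put $w:=1+\rho e^{i\varphi}/(z_1\cdots z_{r-1})$. It suffices to prove $\im(e^{-i\alpha}w)\le0$. The other inequality then follows by complex conjugation, which swaps $\alpha$ with $\beta$, $\varphi$ with $-\varphi$, and $\tau$ with $\tau'$.

Suppose that $\im(e^{-i\alpha}w)>0$. Then there is an integer $j$ such that
\[
\gamma_0:=\varphi-\alpha-\sum_k\theta_k-2\pi j\in(0,\pi)
\qquad\text{and}\qquad
\rho\sin\gamma_0>\sin\alpha\prod_k|z_k| .
\]

If $j\ge0$, let $\gamma$ be the mean of $\gamma_0$ and the angles $\beta+\theta_k$. Then $0<\gamma\le\tau\le\pi/2$. The first inequality in \eqref{eq:mod} gives $\sin\alpha\sin^{r-1}\beta<\rho\sin^r\gamma\le\rho\sin^r\tau$, contradicting \eqref{eq:two}.

If $j\le-1$, let $\gamma$ be the mean of $\pi-\gamma_0$ and the angles $\alpha-\theta_k$. The second inequality in \eqref{eq:mod} gives $\sin^r\alpha<\rho\sin^r\gamma$. Put $\eta:=\pi-\alpha-\beta\ge0$. Since
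\[
r\gamma=r\alpha+\pi-\varphi+2\pi j\le r\alpha-\pi-\varphi,
\]
we have $0<\gamma\le\alpha$ and $\gamma+\eta/r\le\tau'$. The function $\sin(u+\eta)/\sin u$ is nonincreasing on $(0,\pi)$, and its value at $u=\alpha$ is $\sin\beta/\sin\alpha$. Therefore
\[
\sin\beta\sin^{r-1}\alpha<\rho\sin^{r-1}\gamma\,\sin(\gamma+\eta)\le\rho\sin^r(\gamma+\eta/r)\le\rho\sin^r\tau',
\]
which again contradicts \eqref{eq:two}.
\end{proof}

\begin{lemma}\label{lem:rho}
Let $r\ge2$ and $0<\varphi<\pi$.
\begin{enumerate}[(i)]
\item If $1<\rho<\rho_r(\varphi)$, then $\rho e^{i\varphi}\in\Omega_r(\Sigma)$ for some sector $\Sigma$.
\item We have $\rho_2(\varphi)=\infty$, and \eqref{eq:sandwich} holds for $r\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we note that if $\rho,\alpha,\beta$ are as in Definition \ref{def:rho} and $\rho>1$, then $\tau,\tau'\le\pi/2$. Indeed, $\alpha+\beta\ge\varphi>0$ gives $\tau\le\beta$ and $\tau'\le\alpha$. If $\tau>\pi/2$, then $\pi/2<\tau\le\beta\le\pi-\alpha$, so $\sin\tau\ge\sin\beta\ge\sin\alpha$, and \eqref{eq:two} forces $\rho\le1$. The same argument applies to $\tau'$.

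$(i)$ This now follows from Lemma \ref{lem:inside}.

$(ii)$ The choice $\alpha=\frac\pi2+\frac\varphi r$, $\beta=\frac\pi2-\frac\varphi r$ gives $\tau=\tau'=\frac\pi2-\frac\pi r$. This proves that $\rho_2(\varphi)=\infty$ and proves the lower bound in \eqref{eq:sandwich}.

For the upper bound, let $\rho>1$ and $\alpha,\beta$ be as in Definition \ref{def:rho}. Put $\kappa:=\rho^{-1/r}<1$ and $u:=(\alpha+(r-1)\beta)/r$. By \eqref{eq:two} and concavity, $\sin\tau\le\kappa\sin u\le\sin(\kappa u)$. As $\tau\le\pi/2$, it follows that $\tau\le\kappa u$. Similarly $\tau'\le\kappa(\beta+(r-1)\alpha)/r$. Adding these gives
\[
\frac{r-2}r(\alpha+\beta)\le\tau+\tau'\le\kappa(\alpha+\beta),
\]
so $\rho\le c_r$.
\end{proof}

\subsection{Nonreal Roots}

We can now prove the characterization stated in the introduction.

\begin{theorem}\label{thm:main}
For a graph $G$ and an integer $r\ge2$, the following are equivalent.
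\begin{enumerate}[(i)]
\item $G$ is $K_{1,r+1}$-free.
\item For every nonzero $\bt\in\R_+^V$, every nonreal root $\lambda$ of $I(G)(\bt z)$ satisfies $|\lambda|\ge\rho_r(|\arg\lambda|)\,|\lambda_1|$, where $\arg\lambda\in(-\pi,\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ Suppose $\lambda$ violates the bound. After conjugating, we may assume $\varphi:=\arg\lambda\in(0,\pi)$. Choose $0<s<|\lambda_1|$ with $|\lambda|/s<\rho_r(\varphi)$, and note that $|\lambda|/s>1$. By Lemma \ref{lem:rho}, $\lambda/s\in\Omega_r(\Sigma)$ for some sector $\Sigma$. By \eqref{eq:ray}, $s\bt\in\Sh(G)$. Theorem \ref{thm:stable} then gives $I(G)(\bt\lambda)\ne0$, a contradiction.

$(ii)\Rightarrow(i)$ Suppose $G$ contains an induced star with $m=r+1$ leaves. Give weight $1$ to the leaves, weight $\epsilon^m$ to the center, and weight $0$ to all other vertices. Then $I(G)(\bt z)=(1+z)^m+\epsilon^mz$. As $\epsilon\to0^+$, its roots are $-1+\epsilon e^{2\pi ij/m}+O(\epsilon^2)$ for $0\le j<m$. The root with $j=0$ is $\lambda_1$. The root $\lambda$ with $j=1$ is nonreal, which already contradicts (ii) when $r=2$. For $r\ge3$, its argument $\varphi$ satisfies $\pi-\varphi=\epsilon\sin(2\pi/m)+O(\epsilon^2)$, and
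\[
\log|\lambda/\lambda_1|=\epsilon\big(1-\cos(2\pi/m)\big)+O(\epsilon^2)=(\pi-\varphi)\tan(\pi/m)+O(\epsilon^2).
\]
On the other hand, \eqref{eq:sandwich} gives $\log\rho_r(\varphi)\ge(\pi-\varphi)\tan(\pi/r)+O(\epsilon^2)$. Since $m>r$, statement (ii) fails for small $\epsilon$.
\end{proof}

\subsection{The Positive Axis}

Thin sectors give zero-free neighborhoods of real intervals. Their width does not depend on the graph or on its degrees. Recall that $c_r=(r/(r-2))^r$ decreases from $c_3=27$ to the limit $e^2$.

\begin{theorem}\label{thm:axis}
For every $\epsilon\in(0,1)$ there is a $\delta>0$ with the following property. Let $G$ be any graph, let $r_v\ge\max\{3,\st(v)\}$ be integers, and let $\bt\in\Sh(G)$. If each $\zeta_v$ is within distance $\delta$ of $[0,(1-\epsilon)c_{r_v}]$, then $I(G)(\bt\bz)\ne0$.
\end{theorem}

\begin{proof}
Let $\Sigma:=\Sigma(\alpha,\alpha)$, with $0<\alpha<1$ to be chosen, and let $r\ge3$. All points of $1+\Sigma$ have modulus at least $1$, and $\Sigma$ contains the closed disc of radius $\sin\alpha$ about $1$. So $\Omega_r(\Sigma)$ contains the closed disc of radius $\sin\alpha$ about $0$.

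If $|\varphi|\le\alpha^2$, then $\tau,\tau'\le\alpha_r:=\alpha(r-2+\alpha)/r<\alpha$. By Lemma \ref{lem:inside}, $\Omega_r(\Sigma)$ contains $\rho e^{i\varphi}$ for all such $\varphi$ and all $0\le\rho\le M_r:=(\sin\alpha/\sin\alpha_r)^r$. Since $u\cot u$ is decreasing,
\[
\log M_r=r\int_{\alpha_r}^{\alpha}\cot u\,du\ \ge\ \alpha\cot\alpha\cdot r\log\frac r{r-2+\alpha}\ \ge\ \alpha\cot\alpha\,(\log c_r-3\alpha).
\]
As $c_r\le27$, we can choose $\alpha$ so that $M_r\ge(1-\epsilon/2)c_r$ for all $r\ge3$ at once.

Put $\delta:=\min\{\epsilon,\ \sin\alpha\sin(\alpha^2)\}$. A point within $\delta$ of $[0,(1-\epsilon)c_r]$ has modulus at most $(1-\epsilon/2)c_r$. It also has either modulus at most $\sin\alpha$ or argument in $[-\alpha^2,\alpha^2]$. Hence it lies in $\Omega_r(\Sigma)$, and Theorem \ref{thm:stable} applies.
\end{proof}

In particular, every graph is $\Omega$-stable when $\Omega$ is the $\delta$-neighborhood of $[0,(1-\epsilon)e^2]$.

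\subsection{Bounded Degree}

To turn this into a bound in terms of the degree, we need an explicit point of the Shearer region. The criterion of Fern\'andez and Procacci \cite{FP}, applied to claw-free graphs in \cite{FiP}, provides one in terms of closed neighborhoods; see \cite{Tem} for refinements. For the exact constant we need the following variant with open neighborhoods. Here a scalar argument means that all variables take that value.

\begin{lemma}\label{lem:open}
Let $0<\mu<1$ and $t\ge0$. If $t\cdot I(G[N(v)])(\mu)\le\mu$ for all $v$, then $(t,\dots,t)\in\Sh(G)$.
\end{lemma}

\begin{proof}
Write $Z(U)=I(G[U])(-t)$. We show by induction on $|U|$ that $Z(U)>0$, and that for each $v\in U$ with exactly $j$ neighbors outside $U$,
\begin{equation}\label{eq:ind}
\frac{t\,Z(U\setminus N[v])}{Z(U)}\le\frac{\mu}{1+(j-1)\mu}.
\end{equation}
The empty set is trivial. Given $v\in U$, put $U':=U\setminus\{v\}$ and $J:=N(v)\setminus U$, so that $|J|=j$. For a vertex $w$, put $j_w:=|N(w)\cap J|$. Taylor expansion of $I(G[U'])$ at $-t$, in the variables of $N(v)\cap U$, gives
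\[
Z(U\setminus N[v])=\sum_St^{|S|}Z(U'\setminus N[S]),
\]
where $S$ runs over the independent subsets of $N(v)\cap U$. Each $w\in S$ has at least $j_w+1$ neighbors outside $U'$. Deleting the sets $N[w]$ one at a time and applying \eqref{eq:ind} at each step, we get
\[
\frac{t^{|S|}Z(U'\setminus N[S])}{Z(U')}\le\prod_{w\in S}\frac\mu{1+j_w\mu}\le\mu^{|S|}\,\frac{1+\mu\,|J\setminus N[S]|}{1+j\mu}.
\]
The second inequality holds because $j\le|J\setminus N[S]|+\sum_{w\in S}j_w$. The sum of $\mu^{|S|}(1+\mu|J\setminus N[S]|)$ over all $S$ is the total weight of the independent subsets of $N(v)$ with at most one vertex in $J$. Hence
\[
p:=\frac{t\,Z(U\setminus N[v])}{Z(U')}\le\frac{t\cdot I(G[N(v)])(\mu)}{1+j\mu}\le\frac\mu{1+j\mu}<1 .
\]
So $Z(U)=(1-p)Z(U')>0$. The left side of \eqref{eq:ind} equals $p/(1-p)$, and \eqref{eq:ind} follows.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $3\le r\le\Delta$ and $0<\lambda<\lambda_c(r,\Delta)$. There is a $\delta>0$ such that $I(G)(\bx)\ne0$ whenever $G$ is $K_{1,r+1}$-free with maximum degree at most $\Delta$ and each $x_v$ is within distance $\delta$ of $[0,\lambda]$.
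\end{theorem}

\begin{proof}
For $\mu>0$ we have $I(G[N(v)])(\mu)\le(1+\Delta\mu/r)^r$, by Zykov's symmetrization \cite{Zy}. Indeed, the independence polynomial changes affinely when weight is moved between two adjacent vertices. So, without decreasing its value, we can move all the weight onto an independent set. This set has at most $r$ vertices, and the AM--GM inequality gives the bound.

Take $\mu:=\frac r{(r-1)\Delta}<1$. Lemma \ref{lem:open} shows that $(t,\dots,t)\in\Sh(G)$ for
\[
t:=\mu\Big(\frac{r-1}r\Big)^r=\frac{(r-1)^{r-1}}{r^{r-1}\Delta}.
\]
Since $c_rt=\lambda_c(r,\Delta)$, the result follows from Theorem \ref{thm:axis}.
\end{proof}

Every graph of maximum degree $\Delta$ is $K_{1,\Delta+1}$-free, so the case $r=\Delta$ recovers the theorem of Peters and Regts.

\section{Sharpness of the Root Bounds}

\subsection{Nonreal Roots}

The classification in Theorem \ref{thm:classify} reduces the optimality of $\rho_r$ to a question about sectors. Two test points, one on each boundary ray, are enough to answer it.

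\begin{lemma}\label{lem:outside}
Let $r\ge3$, $\rho>0$ and $0<\varphi<\pi$. If $\zeta=\rho e^{i\varphi}$ lies in $\Omega_r(\Sigma)$ for some sector $\Sigma$, then $\rho\le\rho_r(\varphi)$.
\end{lemma}

\begin{proof}
The convex cone $\Sigma\ne\C$ contains $1$ and $1+\zeta$. So its closure is $\overline\Sigma=\{se^{i\theta}:s\ge0,\ -\beta_0\le\theta\le\alpha\}$, where $\alpha>0$, $\beta_0\ge0$ and $\alpha+\beta_0\le\pi$. By continuity,
\[
w(z):=1+\zeta/z^{r-1}\in\overline\Sigma\qquad\text{for all nonzero }z\in1+\overline\Sigma .
\]
If $\alpha=\pi$, then $z$ can be any point of the upper half-plane. The values $w(z)$ are then dense in $\C$, because $r\ge3$. This is impossible, so $\alpha<\pi$.

Put $\beta:=\max\{\beta_0,\varphi-\alpha\}$. Then $\varphi\le\alpha+\beta\le\pi$, and every $w\in\overline\Sigma$ satisfies $\im(e^{-i\alpha}w)\le0\le\im(e^{i\beta}w)$. It remains to verify \eqref{eq:two} and $\beta>0$. Each inequality in \eqref{eq:two} is trivial if its angle $\tau$ or $\tau'$ is zero.

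Suppose $\tau'>0$, and let $\theta:=\alpha-\tau'=(\alpha+\beta+\varphi)/r$. The point $z:=e^{i\theta}\sin\alpha/\sin\tau'$ lies on the ray $1+e^{i\alpha}\R_+$. Since $\varphi+\beta-(r-1)\theta=-\tau'$,
\[
0\le\im\big(e^{i\beta}w(z)\big)=\sin\beta-\rho\,\frac{\sin^r\tau'}{\sin^{r-1}\alpha}.
\]
This is the second inequality in \eqref{eq:two}. It also rules out $\beta=0$, since in that case $\alpha\ge\varphi$ and $0<\tau'<\pi$.

Suppose $\tau>0$, and let $\theta:=\beta-\tau=(\alpha+\beta-\varphi)/r$. The point $z:=e^{-i\theta}\sin\beta/\sin\tau$ lies in $1+\overline\Sigma$. Indeed, it is on the ray $1+e^{-i\beta_0}\R_+$ if $\beta=\beta_0$, and otherwise it equals $1$. Since $\varphi-\alpha+(r-1)\theta=\tau$,
\[
0\ge\im\big(e^{-i\alpha}w(z)\big)=-\sin\alpha+\rho\,\frac{\sin^r\tau}{\sin^{r-1}\beta}.
\]
This is the first inequality in \eqref{eq:two}.
\end{proof}

\begin{theorem}\label{thm:sharp}
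Let $r\ge3$, and let $\zeta$ be nonreal with $|\zeta|>\rho_r(|\arg\zeta|)$.
\begin{enumerate}[(i)]
\item There are a $K_{1,r+1}$-free graph $G$ and weights $\bt$ such that $\zeta|\lambda_1|$ is a root of $I(G)(\bt z)$.
\item The number $\zeta$ is a limit of ratios $\lambda/|\lambda_1|$, where $\lambda$ is a root of the unweighted independence polynomial of a $K_{1,r+1}$-free graph.
\end{enumerate}
\end{theorem}

\begin{proof}
By conjugation we may assume $\im\zeta>0$.

$(i)$ By Lemma \ref{lem:outside} and Theorem \ref{thm:classify}, some $K_{1,r+1}$-free graph $G$ is not $\{\zeta\}$-stable. So $\zeta$ is a root of $I(G)(\bt z)$ for some $\bt\in\Sh(G)$. By \eqref{eq:ray}, all roots of this polynomial have modulus greater than $1$. Adding an isolated vertex of weight $1$ keeps the root $\zeta$ and makes $\lambda_1=-1$.

$(ii)$ Approximate the weights in (i) by positive rationals $n_v/n$. By Hurwitz's theorem, this moves the root $\zeta$ and the least modulus $|\lambda_1|$ by arbitrarily little. Now replace each vertex $v$ by a clique of size $n_v$, joining two such cliques completely when the original vertices are adjacent. The new graph is $K_{1,r+1}$-free, and its unweighted independence polynomial is $I(G)((n_vz)_{v\in V})$. Scaling all weights by $n$ does not change ratios of roots.
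\end{proof}

\subsection{The Positive Axis}

By \eqref{eq:sandwich} and Theorem \ref{thm:sharp}, the ratios $\lambda/|\lambda_1|$ for $K_{1,r+1}$-free graphs accumulate at $c_r$. So the constant $c_r$ in Theorem \ref{thm:axis} is optimal for each $r$, and $e^2$ is optimal for the class of all graphs. For bounded degree we use clique trees similar to those of \cite{LR}.

\begin{proposition}
Let $r\ge3$ and $\Delta=rk$ for an integer $k\ge1$. The roots of the unweighted independence polynomials of $K_{1,r+1}$-free graphs of maximum degree at most $\Delta$ accumulate at $\lambda_c(r,\Delta)$.
\end{proposition}

\begin{proof}
Let $B_0$ be the empty graph. Let $B_h$ consist of a root clique of size $k$, each vertex of which is joined completely to the root cliques of its own $r-1$ copies of $B_{h-1}$. Every neighborhood in $B_h$ is covered by $r$ cliques of size at most $k$. So $B_h$ is $K_{1,r+1}$-free and has maximum degree at most $\Delta$.

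Define $g_0:=1$ and $g_h:=1+kz/g_{h-1}^{r-1}$. As long as $g_0,\dots,g_{h-1}$ are nonzero, expanding at the root clique gives $I(B_h)(z)=g_h\,I(B_{h-1})(z)^{k(r-1)}$. Thus $z$ is a root of some $I(B_h)$ iff the sequence $(g_h)$ reaches $0$, and this depends only on $kz$. For $k=1$ the graphs $B_h$ are the complete $(r-1)$-ary trees, whose roots accumulate at $(r-1)^{r-1}/(r-2)^r$ by \cite[Proposition 2.1]{PR}. Dividing by $k$ gives the result.
\end{proof}

\section{Other Remarks}

Theorem \ref{thm:stable} also contains the real stability of $I(G)$ for complete graphs. Take $r_v=1$, and let $\Sigma$ be the union of $\R_+$ and the open upper half-plane. So both stability results of \cite{LR} for the independence polynomial are cases of the same statement.

Combined with the interpolation method of Barvinok \cite{Bar} and Patel and Regts \cite{PaR}, Theorem \ref{thm:degree} gives a deterministic polynomial time approximation scheme for $I(G)(\lambda)$. It applies to $K_{1,r+1}$-free graphs of maximum degree $\Delta$, for fixed $\Delta$ and fixed $0<\lambda<\lambda_c(r,\Delta)$. For the special case of matchings in hypergraphs, Song, Yin and Zhao \cite{SYZ} reached the same threshold by correlation decay. As a concrete example, finite induced subgraphs of the triangular lattice have $r=3$ and $\Delta=6$. Our threshold for them is $2$, while the degree alone gives about $0.76$.

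Two questions are left open. We have not shown that $\lambda_c(r,\Delta)$ is optimal when $r$ does not divide $\Delta$. Also, $\rho_r$ is given as an optimization over two angles, and we do not know a closed form for it when $r\ge3$.

\begin{thebibliography}{99}

\bibitem{Bar} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{BBP} F. Bencs, P. Buys and H. Peters, \emph{The limit of the zero locus of the independence polynomial for bounded degree graphs}, Michigan Math. J. (2025).

\bibitem{BC} F. Bencs and P. Csikv\'ari, \emph{Note on the zero-free region of the hard-core model}, preprint, 2018.

\bibitem{BCSV} F. Bencs, P. Csikv\'ari, P. Srivastava and J. Vondr\'ak, \emph{On complex roots of the independence polynomial}, Proc. SODA, 2023.

\bibitem{CS} M. Chudnovsky and P. Seymour, \emph{The roots of the independence polynomial of a clawfree graph}, J. Combin. Theory Ser. B 97 (2007), 350--357.

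\bibitem{Eng} A. Engstr\"om, \emph{Inequalities on well-distributed point sets on circles}, J. Inequal. Pure Appl. Math. 8 (2007).

\bibitem{FP} R. Fern\'andez and A. Procacci, \emph{Cluster expansion for abstract polymer models. New bounds from an old approach}, Comm. Math. Phys. 274 (2007), 123--140.

\bibitem{FiP} P. M. S. Fialho and A. Procacci, \emph{On the independent set polynomial of graphs and claw-free graphs}, arXiv:2505.22766.

\bibitem{HL} O. J. Heilmann and E. H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972), 190--232.

\bibitem{JP} M. Jerrum and V. Patel, \emph{Zero-free regions for the independence polynomial on restricted graph classes}, arXiv:2510.01466.

\bibitem{LR} J. Leake and N. Ryder, \emph{Generalizations of the matching polynomial to the multivariate independence polynomial}, arXiv:1610.00805.

\bibitem{PaR} V. Patel and G. Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM J. Comput. 46 (2017), 1893--1919.

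\bibitem{PR} H. Peters and G. Regts, \emph{On a conjecture of Sokal concerning roots of the independence polynomial}, Michigan Math. J. 68 (2019), 33--55.

\bibitem{SS} A. D. Scott and A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005), 1151--1261.

\bibitem{Sh} J. B. Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985), 241--245.

\bibitem{SYZ} R. Song, Y. Yin and J. Zhao, \emph{Counting hypergraph matchings up to uniqueness threshold}, Inform. and Comput. 266 (2019), 75--96.

\bibitem{Tem} C. Temmel, \emph{Sufficient conditions for uniform bounds in abstract polymer systems and explorative partition schemes}, J. Stat. Phys. 157 (2014).

\bibitem{Weitz} D. Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. STOC, 2006.

\bibitem{Zy} A. A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik 24 (1949), 163--188.

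\end{thebibliography}

\end{document}
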